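# The Tetrahedral Unvortex Lattice as an Exact Ground State of Rotating Spinor Superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rotating ferromagnetic spinor condensates are predicted to form an "unvortex" lattice of branch points at which the vorticity vanishes. The prediction assumes that the vorticity never changes sign, and its geometry rests on numerical minimization. For spins $F=1/2$ and $F=1$ we derive both the sign and the geometry from the energy functional. We prove that on the hexagonal cell containing two Skyrmions the energy has exactly one global minimizer, up to symmetries. Its vorticity is strictly positive except at four doubly quantized defects, which form a triangular lattice in the plane and a regular tetrahedron on the sphere. A stationary state with this symmetry exists for every spin. For $F=1/2$, uniqueness and tetrahedral symmetry persist at every interaction strength when the density is allowed to vary.

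---

A scalar superfluid can follow a rotating container only by admitting singular vortices. A ferromagnetic condensate of particles with mass $m$ and spin $F$ has a smooth alternative, because its velocity $\mathbf v$ and magnetization direction $\hat{\mathbf n}$ obey the Mermin–Ho relation [1]

$$
\nabla\times\mathbf v=\frac{\hbar F}{m}J\,\hat{\mathbf z},\qquad J=\hat{\mathbf n}\cdot(\partial_1\hat{\mathbf n}\times\partial_2\hat{\mathbf n}). \tag{1}
$$

Here $J$ is the Jacobian of the map from the plane to the sphere.

Lattices of such textures have been studied in the lowest Landau level [2,3] and with holomorphic trial states [4]. Rabaglia, Barnett and Turner [5] identified their defects. If $J\ge0$, a periodic texture is a branched cover, and the Riemann–Hurwitz formula forces branch points, which they called unvortices. For two Skyrmions per cell they proposed a triangular lattice of $k=2$ defects with tetrahedral images, and they found this state by numerical descent. Topology alone shows that $J$ must vanish somewhere [6,7], but it does not fix the sign of $J$ elsewhere. A descent also cannot exclude other minima. The recent optimality theorems for the triangular lattice [8,9] concern pair potentials and the lowest Landau level, and do not cover this energy.

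We settle these questions on the hexagonal cell for $F=1/2$ and $1$, with no small parameter and no assumption on the competing textures. The method is to reduce global minimality to the positivity of one linear operator. This idea is familiar from harmonic maps [10] and from Seiringer's density matrix functional [11]. The new step is to prove the positivity, using exact equations for the spin gradients.

At constant density $\rho$ and angular velocity $\omega>0$, the energy is [5]

$$
E=\frac{\hbar^2\rho}{2m}\int d^2r\left[\frac{m^2}{\hbar^2}(\mathbf v-\boldsymbol\omega\times\mathbf r)^2+\frac F2(\nabla\hat{\mathbf n})^2\right]. \tag{2}
$$

We solve Eq. (1) with a unit two-component spinor $\Psi$, setting $\hat{\mathbf n}=\Psi^\dagger\boldsymbol\tau\Psi$ and $\mathbf v=(2F\hbar/m)\,\mathrm{Im}\,\Psi^\dagger\nabla\Psi$, where $\boldsymbol\tau$ are the Pauli matrices. Lengths are measured in units of $\sqrt{F\hbar/m\omega}$. Define

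$$
t=2F,\qquad \mathbf A=\tfrac12\hat{\mathbf z}\times\mathbf r,\qquad D=\nabla-i\mathbf A,\qquad \boldsymbol\alpha=\mathrm{Im}\,\Psi^\dagger D\Psi .
$$

Then $\boldsymbol\alpha$ is proportional to the velocity in the rotating frame. Since $|D\Psi|^2=\frac14(\nabla\hat{\mathbf n})^2+|\boldsymbol\alpha|^2$, the energy per particle is $\hbar\omega e$, with

$$
e(\Psi)=\big\langle |D\Psi|^2+(t-1)|\boldsymbol\alpha|^2\big\rangle . \tag{3}
$$

Brackets denote cell averages. The norms $\|\cdot\|_p$ are taken with these averages, and $\|\cdot\|=\|\cdot\|_2$.

Let $\Lambda$ be the triangular lattice with cell area $\pi$, and let $\Gamma=2\Lambda$. We consider all finite-energy states in which $\hat{\mathbf n}$ and $\boldsymbol\alpha$ are $\Gamma$-periodic. By Eq. (1), they have Skyrmion charge $Q=2$ per cell. The magnetic translations $(T_{\mathbf a}s)(\mathbf r)=e^{i\mathbf a\times\mathbf r/2}s(\mathbf r-\mathbf a)$ commute with $D$ and satisfy $T_{\mathbf a}T_{\mathbf b}=e^{i\mathbf a\times\mathbf b/2}T_{\mathbf a+\mathbf b}$. Those with $\mathbf a\in\Gamma$ multiply a periodic state by constant phases, which can be removed by translating the state. We therefore take both components of $\Psi$ in the space $\mathcal H$ of functions fixed by these translations.

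Our results are the following.

**(i)** For every $F\ge1/2$ there is a smooth stationary state $\Psi$ whose vorticity is $\Lambda$-periodic and vanishes on $\Lambda$. Its magnetizations at the four points of $\Lambda/\Gamma$ form a regular tetrahedron.

**(ii)** For $1/2\le F\le1$, this state is the global minimizer of $e$, and it is unique up to a constant matrix in $U(2)$. Its vorticity is strictly positive off $\Lambda$, and every point of $\Lambda$ is a branch point with $k=2$. Every competitor $\Psi'$ satisfies

$$
e(\Psi')-e(\Psi)\ \ge\ 0.28\min_{M\in\mathbb C^{2\times2}}\|\Psi'-M\Psi\|^2+(t-1)\|\boldsymbol\alpha'-\boldsymbol\alpha\|^2 . \tag{4}
$$

**(iii)** For $F=1/2$ and every $\beta>0$, the Gross–Pitaevskii energy $\langle|D\Phi|^2+\beta(|\Phi|^2-1)^2\rangle$, with $\Phi\in\mathcal H^2$ and $\langle|\Phi|^2\rangle=1$, has a unique minimizer up to $U(2)$. It has $|\Phi|>1/2$ everywhere, and the vorticity zeros and tetrahedral symmetry of (i).

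To construct the state, put $z=r_1+ir_2$, $\partial=\partial_1-i\partial_2$ and $\bar\partial=\partial_1+i\partial_2$, so that $\partial\bar\partial=\Delta$. Similarly put $d=D_1-iD_2$ and $\bar d=D_1+iD_2$. The lowest Landau level is the kernel of $\bar d$ in $\mathcal H$ and has dimension two. Functions orthogonal to it obey $\|\bar ds\|^2\ge2\|s\|^2$ and $\|Ds\|^2\ge3\|s\|^2$. Let $\Theta=(\theta_1,\theta_2)$ be an orthogonal basis of it, with equal norms and $\langle|\Theta|^2\rangle=1$. Periodizing the Landau projection kernel gives

$$
|\Theta|^2=\sum_{\mathbf k}e^{-k^2/4}e^{i\mathbf k\cdot\mathbf r},\qquad 0.92\le|\Theta|^2\le1.16 . \tag{5}
$$

Here $\mathbf k$ runs over the reciprocal lattice of $\Lambda$, whose shortest vectors have $k_0^2=8\pi/\sqrt3\approx14.51$.

The translations $T_{\mathbf a}$ with $\mathbf a\in\Lambda$ and the rotation $R$ by $60^\circ$ generate a finite group acting on $\mathcal H$. Each element $g$ acts as $g\Theta=U_g\Theta$ with $U_g$ unitary. We call $\Psi$ *symmetric* if $g\Psi=U_g\Psi$ for all $g$.

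The three nontrivial classes of $\Lambda/\Gamma$ give anticommuting matrices $U_g$. These rotate $\hat{\mathbf n}$ by $\pi$ about three orthogonal axes. The rotation $R$ permutes those axes cyclically and fixes $\hat{\mathbf n}(0)$. Hence $\hat{\mathbf n}(0)$ lies on a body diagonal, and its translates form a regular tetrahedron.

The inversion $R^3$ commutes with the translations on $\mathcal H$, so it acts on $\Theta$ as a scalar. This scalar is $1$ because $\Theta(0)\ne0$. A smooth symmetric $\Psi$ is therefore even, and $D\Psi=0$ on $\Lambda$. In particular, its vorticity vanishes there.

From now on, $\Psi$ minimizes $e$ among symmetric unit spinors. This class contains $\Theta/|\Theta|$, and the minimum is attained because $e$ is coercive and weakly lower semicontinuous for $t\ge1$. Averaging variations over the group shows that $\Psi$ is stationary under all variations. Thus $\nabla\cdot\boldsymbol\alpha=0$ and

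$$
H\Psi=0,\qquad H=-D^2-2i(t-1)\boldsymbol\alpha\cdot D-\lambda,\qquad \lambda=|D\Psi|^2+2(t-1)|\boldsymbol\alpha|^2 . \tag{6}
$$

Viewed in $\mathbb R^4$, this equation reads $-\Delta\Psi=\Omega\cdot\nabla\Psi+f$, with $\Omega,f\in L^2$. The matrix $\Omega$ is antisymmetric, being built from $\Psi\wedge\nabla\Psi$, $\boldsymbol\alpha\,i$ and $\boldsymbol\alpha\,\Psi\wedge i\Psi$. Solutions of such systems lie in $W^{2,p}_{\rm loc}$ for all $p<2$ [12,13]. Elliptic bootstrapping then makes $\Psi$ smooth, which proves (i).

Now regard $H$ as a fixed self-adjoint operator on scalar functions in $\mathcal H$. Its quadratic form is

$$
\mathcal Q(s)=\big\langle|Ds|^2+2(t-1)\boldsymbol\alpha\cdot\mathbf j_s-\lambda|s|^2\big\rangle,\qquad \mathbf j_s=\mathrm{Im}\,\bar sDs .
$$

Expanding the square and using $|\Psi'|=1$ gives, for any competitor,

$$
e(\Psi')-e(\Psi)=\mathcal Q(\Psi_1')+\mathcal Q(\Psi_2')+(t-1)\|\boldsymbol\alpha'-\boldsymbol\alpha\|^2 . \tag{7}
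$$

So for any spin, $H\ge0$ implies that $\Psi$ is a global minimizer. We will prove this inequality for $1\le t\le2$.

We first derive equations for the spin gradients, in the manner used for Schrödinger maps [14]. Let $q_j=\Psi_1\partial_j\Psi_2-\Psi_2\partial_j\Psi_1$, and define

$$
X=\frac{q_1-iq_2}{\sqrt2},\qquad Y=\frac{q_1+iq_2}{\sqrt2},\qquad x=|X|^2,\qquad y=|Y|^2,\qquad h=X\bar Y .
$$

The field $\boldsymbol\alpha$ is odd, divergence-free and $\Lambda$-periodic. Hence $\boldsymbol\alpha=\hat{\mathbf z}\times\nabla\psi$, where $\psi$ is $\Lambda$-periodic, $R$-invariant and of zero mean. Using $D_j\Psi=i\alpha_j\Psi+q_j(-\bar\Psi_2,\bar\Psi_1)$, we find that the vorticity is $2\omega b$, with

$$
b=x-y=1+\Delta\psi,\qquad e=1+\langle2y+t|\nabla\psi|^2\rangle . \tag{8}
$$

The fields $X$ and $Y$ carry twice the charge of $\Psi$. Thus $X$ has net winding $2Q$ per cell, which is the Eells–Wood form of the Riemann–Hurwitz formula [15]. The unvortices will turn out to be the vortices of $X$.

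Let $\mathcal D_j=\partial_j-2iA_j$, $\mathcal D=\mathcal D_1-i\mathcal D_2$ and $\bar{\mathcal D}=\mathcal D_1+i\mathcal D_2$. The definition of $q_j$ gives $\mathcal D_1q_2-\mathcal D_2q_1=2i\,\boldsymbol\alpha\times\mathbf q$. Equation (6) gives $\mathcal D_jq_j=-2i(t-1)\boldsymbol\alpha\cdot\mathbf q$. Together they read

$$
\bar{\mathcal D}X=(t-2)(\bar\partial\psi)X-t(\partial\psi)Y,\qquad 
\mathcal DY=t(\bar\partial\psi)X-(t-2)(\partial\psi)Y . \tag{9}
$$

It follows that $\bar\partial h=t\,b\,\partial\psi$. Because $b=1+\bar\partial\partial\psi$, this integrates exactly:

$$
h=t\,\mathsf B\psi+\tfrac t2(\partial\psi)^2 . \tag{10}
$$

Here $\mathsf B$ multiplies Fourier coefficients by $(k_1-ik_2)/(k_1+ik_2)$. No constant appears, since both sides acquire the factor $e^{-2\pi i/3}$ under $z\to e^{i\pi/3}z$.

We now restrict to $1\le t\le2$ and bound $\psi$. The trial state $\Theta/|\Theta|$ has $Y=0$ and stream function $\frac12\ln n_0$, up to a constant, where $n_0=|\Theta|^2$. By Eq. (5),

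$$
\Big\langle\frac{|\nabla n_0|^2}{n_0^2}\Big\rangle=\Big\langle\frac{(1-n_0)\Delta n_0}{n_0}\Big\rangle\le\frac{\|n_0-1\|\,\|\Delta n_0\|}{0.92}\le\frac{0.0616}{0.92}.
$$

Comparison with Eq. (8) gives

$$
e\le1+0.0169\,t,\qquad \|\nabla\psi\|\le0.13 . \tag{11}
$$

Put $S=\|\Delta\psi\|$ and $G=\|\nabla b\|$. Then $S^2\le0.13\,G$, $\|\nabla\psi\|\le S/k_0$ and $\|\psi\|\le S/k_0^2$.

The Fourier modes of $\psi$ come in stars of six. Each star contributes $2\psi_{\mathbf k}\sum_{j=1}^3\cos\vartheta_j$, with $\sum\vartheta_j=0$. For such angles, $-3/2\le\sum\cos\vartheta_j\le3$ and $\sum\sin^2\vartheta_j\le9/4$. Also, $|\sum_je^{2\pi ij/3}\cos\vartheta_j|\le2$. We use the lattice sums

$$
\sum_{\mathbf k\ne0}(k_0/k)^4\le7.7112,\qquad \sum_{\mathbf k\ne0}(k_0/k)^6\le6.376 .
$$

The Cauchy–Schwarz inequality then yields

$$
\begin{aligned}
\operatorname{osc}\psi&\le\tfrac32\textstyle\sum|\psi_{\mathbf k}|\le0.0686\,G,\\
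|\mathsf B\psi|&\le\tfrac23\textstyle\sum|\psi_{\mathbf k}|\le0.0305\,G,\\
|\nabla\psi|&\le\sqrt{3/8}\,\textstyle\sum k|\psi_{\mathbf k}|\le0.1172\,G .
\end{aligned}\tag{12}
$$

We also need a Sobolev inequality. On a flat torus, the least perimeter enclosing at most half the area is attained by a disk or by a band between two shortest closed geodesics [16]. On $\mathbb R^2/\Lambda$, a set of area fraction $\nu$ therefore has perimeter at least $2\pi\sqrt{\nu(1-\nu)}$. The coarea formula turns this into

$$
\|f-\langle f\rangle\|\le\tfrac12\langle|\nabla f|\rangle \tag{13}
$$

for real $\Lambda$-periodic $f$. Taking $f=|\nabla\psi|^2$ and then $f=|\nabla\psi|^3$ gives

$$
\|\nabla\psi\|_4^2\le0.135\,S,\qquad \|\nabla\psi\|_6^3\le0.206\,S^2 .
$$

With Eq. (10), these imply $\|h\|\le0.273\,S$ and

$$
\epsilon:=t\,\|h\nabla\psi\|\le0.0174\,t^2G,\qquad 
N^2:=\langle x^2+y^2\rangle=\langle b^2+2|h|^2\rangle\le1+0.15\,G . \tag{14}
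$$

To bound $G$ itself, we apply the Landau-level commutator identity to $X^2$ and $Y^2$, in the spirit of Ref. [17]. For $Z=X$ or $Y$ it reads

$$
\|Z\mathcal DZ\|^2=\|Z\bar{\mathcal D}Z\|^2+2\|Z^2\|^2 .
$$

We have $\partial|Z|^2=\bar Z\mathcal DZ+Z\overline{\bar{\mathcal D}Z}$, and Eq. (9) supplies one of these two terms for each $Z$. Writing $p_x=\|\nabla x\|$ and $p_y=\|\nabla y\|$, we obtain

$$
\begin{aligned}
p_x^2&=2\|x\|^2+(2-t)\langle x^2\Delta\psi\rangle-2t\,\mathrm{Re}\langle h\,\bar\partial\psi\,\bar\partial x\rangle,\\
p_y^2&=-2\|y\|^2-(2-t)\langle y^2\Delta\psi\rangle+2t\,\mathrm{Re}\langle h\,\bar\partial\psi\,\bar\partial y\rangle .
\end{aligned}
$$

Equation (13) gives $|\langle x^2\Delta\psi\rangle|\le S\|x\|p_x$, and likewise for $y$. Hence

$$
\begin{aligned}
p_x^2&\le\big[2\epsilon+(2-t)S\|x\|\big]p_x+2\|x\|^2,\\
p_y^2&\le\big[2\epsilon+(2-t)S\|y\|\big]p_y-2\|y\|^2 .
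\end{aligned}\tag{15}
$$

In particular, $G\le p_x+p_y\le4\epsilon+\sqrt2\,(2-t)SN+\sqrt2N$. If $G\ge3$, Eq. (14) would give

$$
1\le0.0696\,t^2+0.355\,(2-t)+0.568 .
$$

The right side is convex in $t$ and is below $1$ at $t=1$ and $t=2$. So $G<3$.

It follows that $S^2<0.39$. The bound $S\|y\|p_y-2\|y\|^2\le S^2p_y^2/8$ then gives $p_y\le2.11\,\epsilon$. If $G\ge2.2$, we would have $2N^2\le0.55\,G^2$ and $SN\le0.282\,G$. Solving the first inequality of Eq. (15) would give

$$
1\le c+\sqrt{c^2+0.55}+0.0368\,t^2,\qquad c=0.0174\,t^2+0.141\,(2-t).
$$

The right side is again convex, and it is below $0.97$ at both endpoints. Thus $G<2.2$, and Eqs. (10) and (12) give

$$
\operatorname{osc}\psi\le0.151,\qquad |\nabla\psi|\le0.258,\qquad |h|\le0.101\,t . \tag{16}
$$

These bounds fix the sign of the vorticity. We compare $X$ with $X_0=\sigma(z)e^{-|z|^2/2}$, where $\sigma$ is the Weierstrass function of $\Lambda$. This field satisfies $\bar{\mathcal D}X_0=0$, has $\Lambda$-periodic modulus, and has simple zeros exactly on $\Lambda$. The Wronskian $\theta_1\partial\theta_2-\theta_2\partial\theta_1$ vanishes on $\Lambda$, so by Liouville's theorem it is a multiple of $X_0$. Thus $X$ and $X_0$ transform alike under the symmetry group. Under $z\to e^{i\pi/3}z$ both acquire the factor $e^{i\pi/3}$, while $Y$ changes sign.

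The hexagonal cell of $\Lambda$ has circumradius $r_c<1.1$, and $r_c^6$ is $1/27$ of the sixth power of the lattice spacing. Group the factors in the product for $\sigma$ into stars. Inside the hexagon, with $r=|z|$, this gives

$$
\Big|\ln\Big|\frac{\sigma}{z}\Big|^2\Big|\le0.082\Big(\frac r{r_c}\Big)^6,\qquad 
\Big|\frac{\sigma'}{\sigma}-\frac1z\Big|\le\frac{0.246}{r}\Big(\frac r{r_c}\Big)^6 . \tag{17}
$$

Hence $|X_0|^2\ge r^2e^{-r^2-0.082}$ in the hexagon, and $|X_0|^2\le\min(r^2,0.4)$ in the whole plane.

Set $X_1=e^{(t-2)\psi}X_0$, $g=X/X_1$ and $f=X_1\bar Y$. Since $X$ and $Y$ vanish on $\Lambda$, the numbers $L=\sup|g|$ and $\ell=\sup|Y/X_1|$ are finite. Also $L>0$, because $\langle b\rangle=1$. Both $g$ and $f$ are $\Lambda$-periodic, and Eq. (9) becomes

$$
\bar\partial g=-t(\partial\psi)\,Y/X_1,\qquad \bar\partial f=t(\partial\psi)\,\bar g\,|X_1|^2 . \tag{18}
$$

The function $f$ is bounded and rotates like $z^4$. Averaging the Cauchy–Pompeiu formula on a large disk over the six rotations makes its boundary term tend to zero. This leaves

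$$
f(z)=\frac1{2\pi}\int_{\mathbb R^2}\frac{z^4z'}{z^6-z'^6}\,\bar\partial f(z')\,d^2z' . \tag{19}
$$

Let $\kappa(s)$ be the angular mean of $|1-s^6e^{i\vartheta}|^{-1}$. Then $\kappa(s)=s^{-6}\kappa(1/s)$. For $s<1$, Parseval's identity gives $\kappa(s)\le1+\sum_{n\ge1}s^{12n}/(\pi n)$. Therefore

$$
\int_0^\infty s^2\kappa\,ds\le\frac23+\frac\pi{36}<0.755,\qquad 
\int_0^\infty s^4\kappa\,ds\le\frac65+\frac\pi{36}<1.29 .
$$

Substitute $|z'|=rs$ in Eq. (19) and use the bounds on $X_0$. Inside the hexagon,

$$
\Big|\frac Y{X_1}\Big|\le0.258\,t\,e^{0.302(2-t)}L\;e^{r^2+0.082}\min\Big(1.29\,r,\frac{0.302}r\Big).
$$

The factor $te^{0.302(2-t)}$ is at most $2$, and the factor depending on $r$ is below $1.01$ for $r\le1.1$. Thus $\ell\le0.522\,L$.

For $g$ we use the periodic kernel $(\sigma'/\sigma-\bar z)/2\pi$, which recovers $g-\langle g\rangle$ from $\bar\partial g$. By Eq. (17), the integral of its modulus over the hexagon is at most

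$$
\int_0^{r_c}\big[\,|1-r^2|+0.246\,(r/r_c)^6\big]dr<0.72 .
$$

Hence $|g-\langle g\rangle|\le0.72\times0.516\,\ell\le0.194\,L$, and so $|g|\ge0.612\,L$ everywhere. We conclude that

$$
|Y|\le0.86\,|X|,\qquad X\ne0\ \text{ off }\Lambda . \tag{20}
$$

The vorticity $2\omega(x-y)$ is therefore strictly positive off $\Lambda$.

Near the origin, symmetry gives $Y=O(r^3)$ and $X=c_1z+O(r^3)$, with $c_1\ne0$ by the lower bound on $|g|$. Choose spin axes with $\Psi_2(0)=0$. The stereographic coordinate of $\hat{\mathbf n}$ is then $\Psi_2/\Psi_1=c_2z^2+O(r^4)$, with $c_2\neq0$. Each defect has exactly $k=2$.

We can now prove that $H\ge0$. By Eqs. (6) and (8),

$$
\lambda=1+\Delta\psi+2y+(2t-1)|\nabla\psi|^2 .
$$

The large term $\Delta\psi$ is removed by a change of variable. Let $w=e^{2(\max\psi-\psi)}$, so that $1\le w\le1.353$, and put $s=\sqrt w\,u$. Integration by parts gives

$$
\mathcal Q(s)=\big\langle w\big[|Du|^2+2(t-1)\boldsymbol\alpha\cdot\mathbf j_u-(1+W)|u|^2\big]\big\rangle,\qquad W=2y+2t|\nabla\psi|^2 .
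$$

Equation (20) implies $y\le|h|$, so $W\le0.671$ by Eq. (16).

The curl of $\mathbf j_u$ is $C=\frac12(|du|^2-|\bar du|^2)-|u|^2$. It satisfies

$$
\langle C\rangle=0,\qquad 2\langle w\,\boldsymbol\alpha\cdot\mathbf j_u\rangle=\langle wC\rangle,\qquad |Du|^2-|u|^2=|\bar du|^2+C .
$$

Using these relations and dropping the nonnegative term in $|du|^2$, we find

$$
\begin{aligned}
\mathcal Q(s)&=\big\langle w|\bar du|^2+t(w-1)C-wW|u|^2\big\rangle\\
&\ge\big\langle\big[w-\tfrac t2(w-1)\big]|\bar du|^2-\big[t(w-1)+wW\big]|u|^2\big\rangle\\
&\ge\|\bar du\|^2-1.62\,\|u\|^2 .
\end{aligned}\tag{21}
$$

If $u$ is orthogonal to the lowest Landau level, this gives $\mathcal Q(s)\ge0.38\|u\|^2\ge0.28\|s\|^2$. Such functions form a subspace of codimension two, so $H$ has at most two eigenvalues below $0.28$. The independent zero modes $\Psi_1$ and $\Psi_2$ account for both. Thus $H\ge0$, and Eq. (7) gives Eq. (4).

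Any minimizer must therefore have the form $M\Psi$. Write $M^\dagger M=m_0+\mathbf m\cdot\boldsymbol\tau$. The condition $|M\Psi|=1$ requires $m_0+\mathbf m\cdot\hat{\mathbf n}=1$ at the four vertices of a tetrahedron. Hence $M$ is unitary, which completes the proof of (ii).

Finally, we remove the assumption of constant density at $t=1$. Following Ref. [11], we minimize $\mathrm{tr}(-D^2\gamma)+\beta\|n_\gamma-1\|^2$ over density matrices $\gamma$ on $\mathcal H$ of any rank, where $n_\gamma$ is the density and $\langle n_\gamma\rangle=1$. A minimizer exists by compactness. Its density $n$ is unique by strict convexity, and is therefore invariant under the symmetry group. The range of $\gamma$ lies in the kernel of

$$
H_\beta=-D^2-V\ge0,\qquad V=\mu-2\beta(n-1),
$$

where $\mu$ is a constant.

The solution already found controls $V$ uniformly in $\beta$. Testing $H_\beta\ge0$ on $\Psi$ gives $\mu\le\langle\lambda\rangle\le1.017$. Testing $H\ge0$ on $\gamma$ gives $\langle\lambda n\rangle\le\langle Vn\rangle$. Adding these yields $\langle(V-\lambda)(n-1)\rangle\ge0$. Therefore

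$$
\|V-\mu\|\le\|\lambda-\langle\lambda\rangle\|\le1.13\,S+2p_y/k_0\le0.65 . \tag{22}
$$

Let $s$ be normalized and orthogonal to the lowest Landau level, so that $K=\|Ds\|^2\ge3$. Apply Eq. (13) to the average of $|s|^2$ over the four translations in $\Lambda/\Gamma$. This gives

$$
\langle V|s|^2\rangle\le1.017+0.65\sqrt K<K .
$$

The kernel of $H_\beta$ therefore projects injectively into the lowest Landau level. The group acts irreducibly there, so the kernel is spanned by the two components of a symmetric spinor $\Phi$, normalized by $\langle|\Phi|^2\rangle=1$. By Schur's lemma, the group average of $\gamma$ is the density matrix of $\Phi$. Thus $\Phi$ is a global minimizer, and every two-component minimizer is $M\Phi$ with $|M\Phi|=|\Phi|$.

It remains to show that $\Phi$ has no zeros. Its energy is at most $e(\Psi)$, so $\|\bar d\Phi\|^2\le0.0169$. After fixing its phase, we can write $\Phi=c_0\Theta+\eta$, with $\eta$ orthogonal to the lowest Landau level, $\|\eta\|\le0.092$ and $0.995\le c_0\le1$. Also $\mu\ge\langle Vn\rangle\ge1$, so $\|V-1\|\le0.651$.

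Kato's inequality, applied to $(-D^2-1)\eta=(V-1)\Phi$, gives

$$
(-\Delta+6)|\eta|\le|V-1||\Phi|+7|\eta| .
$$

On $\Lambda$-periodic functions, the norm of $(-\Delta+6)^{-1}$ from $L^2$ to $L^\infty$ is $[\sum_{\mathbf k}(k^2+6)^{-2}]^{1/2}\le0.254$. Hence

$$
\|\eta\|_\infty\le0.254\,\big[0.651\,(1.08+\|\eta\|_\infty)+0.644\big],
$$

which gives $\|\eta\|_\infty<0.42$. With Eq. (5), $|\Phi|>1/2$ everywhere. The symmetry argument for (i) now applies to $\Phi/|\Phi|$, and the tetrahedron again forces $M$ to be unitary. This proves (iii).

For spins $1/2$ and $1$, the ground state on this cell thus has exactly the defects proposed in Ref. [5], with density $m\omega/\pi F\hbar$ in the original units. The proof compares all textures with the periodicity $\Gamma$, and it makes no claim about other cell shapes or larger cells. For $F>1$ the tetrahedral state exists, but we have proved neither its minimality nor the sign of its vorticity. Equation (7) reduces the first of these questions to the sufficient condition $H\ge0$, a linear eigenvalue problem on one cell.

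---

[1] N. D. Mermin and T.-L. Ho, Phys. Rev. Lett. **36**, 594 (1976).

[2] E. J. Mueller and T.-L. Ho, Phys. Rev. Lett. **88**, 180403 (2002).

[3] J. W. Reijnders, F. J. M. van Lankvelt, K. Schoutens, and N. Read, Phys. Rev. A **69**, 023612 (2004).

[4] D. L. Kovrizhin, B. Douçot, and R. Moessner, Phys. Rev. Lett. **110**, 186802 (2013).

[5] R. Rabaglia, R. L. Barnett, and A. M. Turner, Phys. Rev. A **112**, L051305 (2025); arXiv:2404.05857.

[6] B. Mera and T. Ozawa, arXiv:2103.11583.

[7] D. Varjas, A. Abouelkomsan, K. Yang, and E. J. Bergholtz, arXiv:2107.06902.

[8] OpenAI, *Universal optimality of the triangular lattice*, preprint (2026).

[9] *The Abrikosov ratio in the lowest Landau level: sharp values, rigidity, and stability*, arXiv:2612.12459.

[10] W. Jäger and H. Kaul, J. Reine Angew. Math. **343**, 146 (1983).

[11] R. Seiringer, Commun. Math. Phys. **229**, 491 (2002).

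[12] T. Rivière, Invent. Math. **168**, 1 (2007).

[13] B. Sharp and P. Topping, Trans. Amer. Math. Soc. **365**, 2317 (2013).

[14] N.-H. Chang, J. Shatah, and K. Uhlenbeck, Comm. Pure Appl. Math. **53**, 590 (2000).

[15] J. Eells and J. C. Wood, Topology **15**, 263 (1976).

[16] H. Howards, M. Hutchings, and F. Morgan, Amer. Math. Monthly **106**, 430 (1999).

[17] E. A. Carlen, J. Funct. Anal. **97**, 231 (1991).
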